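\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*\norm[1]{\left\| #1 \right\|}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\R{\mathbb{R}}
\newcommand*\C{\mathbb{C}}
\newcommand\set[1]{\left\{ #1 \right\}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylemma}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{myq}{Question}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\title[Optimal gauges for spectral measures]{Optimal Hausdorff gauges for spectral measures with positive upper Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how continuous the spectral measure of a half-line Schr\"odinger operator can be on the set where the upper Lyapunov exponent is positive. If $\rho(t)\ln(1/t)$ is monotone, this part of the measure is $\rho$-singular for all potentials and boundary phases if and only if $\int_0\rho(t)^2\ln(1/t)\,dt/t<\infty$. Thus the correction $(\ln\ln(1/t))^{1+\delta}$ in the bound of Landrigan and Powell cannot be removed, but its critical exponent is $1/2$. For bounded potentials we show that no correction is needed: the measure is singular for the gauge $1/\ln(1/t)$. Almost Mathieu potentials show that this bound is optimal as well.
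\end{abstract}

\maketitle

\section{Introduction}

Hausdorff measures are a standard means of grading singular continuous spectrum, and the grade of a spectral measure has consequences for quantum dynamics \cite{JL1,JL2,Last}. When transfer matrices grow exponentially, even along a subsequence, power-law gauges are too coarse for half-line operators, and one has to work near the logarithmic gauge. We write
\[
g(t)=\frac1{\ln(1/t)},\qquad \rho_\kappa(t)=\frac{1}{\ln(1/t)\,(\ln\ln(1/t))^{\kappa}},
\]
and we let $\mu^+$ be the restriction of the spectral measure to the energies at which the upper Lyapunov exponent is positive. Precise definitions are in section \ref{sec:results}.

In 1999, Jitomirskaya and Last \cite{JL1} showed that $\mu^+$ has Hausdorff dimension zero. In 2001, Landrigan \cite{Lan} showed that it is $g^{1+\epsilon}$-singular for all $\epsilon>0$.

In 2007, Simon \cite{Simon} treated ergodic operators with positive Lyapunov exponent, and found that their spectral measures almost surely live on sets of zero capacity. Poltoratski and Remling \cite{PR} gave a non-ergodic version, and Goldsheid and Sodin \cite{GS} a version for strips. Zero capacity gives $\rho$-singularity under Frostman's condition
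\begin{equation}\label{eq:frostman}
\int_0\rho(t)\,\frac{dt}t<\infty .
\end{equation}
Sodin \cite{Sodin} proved that \eqref{eq:frostman} is the exact threshold in a neighboring problem, on the size of the set of non-Lyapunov energies of a random operator.

The closest work to ours is that of Landrigan and Powell \cite[Theorem 2.3]{LP}. Their upper bound makes $\mu^+$ $\rho_\kappa$-singular for every $\kappa>1$, every potential and every boundary phase. They also gave unbounded sparse potentials for which $\mu^+$ is $g^{1-\epsilon}$-continuous on $(-2,2)$. They left open the following two questions.

\begin{myq}
Must $\mu^+$ be $g$-singular, or can an iterated logarithm really appear?
\end{myq}

\begin{myq}
Where, between the two bounds, does the optimal one lie?
\end{myq}

We answer both, and the answer depends on the class of potentials. For arbitrary potentials the threshold is given by
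\begin{equation}\label{eq:test}
\int_0\rho(t)^2\ln(1/t)\,\frac{dt}t<\infty
\end{equation}
(Theorem \ref{thm:main}). In particular $\mu^+$ is always $\rho_\kappa$-singular for $\kappa>1/2$, and it can have a nonzero $\rho_{1/2}$-continuous part. The range $1/2<\kappa\le1$ lies beyond \eqref{eq:frostman}. For bounded potentials, and more generally when $\ln(1+|V|)$ has bounded averages, $\mu^+$ is always $g$-singular (Theorem \ref{thm:bounded}). No gauge with $\rho/g$ unbounded can take the place of $g$ here (Theorem \ref{thm:amo}).

The square in \eqref{eq:test} arises as follows. Counting zeros of polynomials, one covers the relevant energies at length scale $2^k$ by about $2^k$ intervals of length $e^{-c2^k}$. This leads to \eqref{eq:frostman}. We improve the count by a factor $R_k-R_{k-1}$, where $R_k$ is the Robin constant of a sublevel set of the Dirichlet solution. If $\mu^+$ has a $\rho$-continuous part, these increments are on average at most a constant times $2^k\rho(e^{-2^k})$. So the gauge enters twice.

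For the converse we prove that every measure with infinite support in a short interval is, locally and up to a constant, the spectral measure of a discrete Schr\"odinger operator (Theorem \ref{thm:inverse}). We then build a Cantor set on which polynomials of modulus at most one can have exponentially large derivatives.

Section \ref{sec:results} contains the definitions and statements. Both singularity results are proved in section \ref{sec:energy}. Section \ref{sec:inverse} deals with the inverse problem, section \ref{sec:cantor} with the Cantor set, and section \ref{sec:amo} with the almost Mathieu operator.

\section{Preliminaries and main results}\label{sec:results}

\begin{mydef}
A \emph{gauge} is a continuous nondecreasing function $\rho:(0,\infty)\to(0,\infty)$ such that $\rho(0+)=0$ and $\rho(t)/t$ is nonincreasing. The associated Hausdorff measure on $\R$ is denoted by $\mu^\rho$.
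\end{mydef}

Only small $t$ matter, and formulas such as those for $g$ and $\rho_\kappa$ are meant near $0$. The condition on $\rho(t)/t$ is the usual normalization on the line: passing from $\rho$ to $\inf_{s\le t}t\rho(s)/s$ does not change the null sets.

\begin{mydef}
A finite Borel measure on $\R$ is \emph{$\rho$-singular} if it is carried by a $\mu^\rho$-null set. It is \emph{$\rho$-continuous} if it vanishes on all $\mu^\rho$-null sets.
\end{mydef}

We use the criterion of Rogers and Taylor \cite{RT1,RT2}; see also \cite[Theorem 3.1]{LP}. The restriction of a finite measure $\mu$ to a Borel set $A$ is $\rho$-singular, respectively $\rho$-continuous, if and only if
\begin{equation}\label{eq:RT}
\limsup_{\epsilon\to0}\frac{\mu((E-\epsilon,E+\epsilon))}{\rho(\epsilon)}
\end{equation}
is infinite, respectively finite, for $\mu$-a.e.\ $E\in A$.

\subsection{Half-line operators}
For a real sequence $V$, consider the self-adjoint operator
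\[
(H\psi)(n)=\psi(n-1)+\psi(n+1)+V(n)\psi(n)
\]
on $l^2(\Z^+)$, $\Z^+=\set{1,2,\dots}$, with boundary condition $\psi(0)\cos\theta+\psi(1)\sin\theta=0$. Let $u_1(\cdot,z)$ and $u_2(\cdot,z)$ solve the difference equation $Hu=zu$ with $u_1(0)=u_2(1)=0$ and $u_1(1)=u_2(0)=1$. The transfer matrix and the upper Lyapunov exponent are
\[
\Phi_n(z)=\begin{pmatrix}u_1(n+1,z)&u_2(n+1,z)\\u_1(n,z)&u_2(n,z)\end{pmatrix},\qquad
L^*(E)=\limsup_{n\to\infty}\frac1n\ln\norm{\Phi_n(E)} .
\]
Any phase $\theta$ reduces to the Dirichlet phase $\theta=0$ by changing $V(1)$ or, if $\cos\theta=0$, by deleting the first site. This affects neither $L^*$ nor any hypothesis below, so we take $\theta=0$ in all proofs. Then $\mu$ denotes the spectral measure of the cyclic vector $\delta_1$, and
\[
\mu^+=\mu(\set{L^*>0}\cap\,\cdot\,).
\]
The polynomial $u_1(n,\cdot)$ is monic of degree $n-1$, and $u_1(n,H)\delta_1=\delta_n$. Hence these polynomials are orthonormal in $L^2(\mu)$. We put $\norm u_L^2=\sum_{n=1}^L|u(n)|^2$. Then $L^*(E)=0$ if and only if $\norm{u_1(E)}_L+\norm{u_2(E)}_L=e^{o(L)}$.

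\subsection{Arbitrary potentials}
Our main result is an integral test.

\begin{mythm}\label{thm:main}
Let $\rho$ be a gauge such that $\rho/g$ is monotone near $0$.
\begin{enumerate}
\item[(i)] If \eqref{eq:test} holds, then $\mu^+$ is $\rho$-singular for every potential and every boundary phase.
\item[(ii)] If \eqref{eq:test} fails, then there is a potential whose Dirichlet operator has $L^*(E)>0$ for every $E\in[-4,4]$, $\mu([-4,4])\ge7/8$, and $\mu(I)\le C\rho(|I|)$ for all intervals $I\subset[-4,4]$. In particular $\mu^+$ is not $\rho$-singular.
\end{enumerate}
\end{mythm}

The test is false without the monotonicity assumption; see Remark \ref{rem:monotone}. For $\rho=\rho_\kappa$ the integral in \eqref{eq:test} becomes $\int^\infty s^{-1}(\ln s)^{-2\kappa}ds$, which gives the following.

\begin{mycor}
The measure $\mu^+$ is $\rho_\kappa$-singular for all potentials and boundary phases if and only if $\kappa>1/2$. In particular, it need not be $g$-singular.
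\end{mycor}

\subsection{Bounded potentials}
The iterated logarithm disappears under a weak restriction on the size of $V$.

\begin{mythm}\label{thm:bounded}
Suppose that
\begin{equation}\label{eq:logavg}
\sup_{L\ge1}\frac1L\sum_{n=1}^L\ln(1+|V(n)|)<\infty .
\end{equation}
Then $\mu^+$ is $g$-singular for every boundary phase.
\end{mythm}

\begin{mythm}\label{thm:amo}
Let $\rho$ be a gauge with $\limsup_{t\to0}\rho(t)/g(t)=\infty$, and let $\lambda>1$. There is an irrational $\alpha$ such that the Dirichlet operator with $V(n)=2\lambda\cos2\pi n\alpha$ has $L^*(E)>0$ for every $E\in\R$, and $\mu$ is $\rho$-continuous. For the same $\alpha$ and every $x$, all spectral measures of the whole-line operator with potential $2\lambda\cos2\pi(x+n\alpha)$ are $\rho$-continuous.
\end{mythm}

Together these settle the bounded case for every gauge.

\begin{mycor}
The measure $\mu^+$ is $\rho$-singular for all bounded potentials and boundary phases if and only if $\rho(t)=O(g(t))$ as $t\to0$.
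\end{mycor}

\begin{Remark}
Goldsheid and Sodin \cite[Problem 1.14]{GS} ask a parallel question for ergodic operators with $\mathbb E\ln_+|V(1)|<\infty$ and positive averaged exponent $\gamma$, and they single out the gauge $g$. Such potentials satisfy \eqref{eq:logavg} almost surely. So in the scalar case Theorem \ref{thm:bounded} confines any $g$-continuous part of $\mu$ on $\set{\gamma>0}$ to the exceptional set $\set{L^*=0<\gamma}$. We do not treat that set.
\end{Remark}

\section{Half-line solutions and logarithmic energy}\label{sec:energy}

We first replace $u_2$ by the derivative $\dot u_1=\partial u_1/\partial z$.

\begin{mylemma}\label{lem:derivative}
At every real energy and for every $L\ge1$,
\[
\norm{\dot u_1}_L\le2\norm{u_1}_L^2\norm{u_2}_L,\qquad
\norm{u_2}_L\le2\norm{u_1}_L^2\norm{\dot u_1}_L .
\]
\end{mylemma}

\begin{proof}
Let $c_n=\sum_{j=1}^nu_1(j)u_2(j)$ and $d_n=\sum_{j=1}^nu_1(j)^2$. Variation of parameters gives
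\[
\dot u_1(n)=c_{n-1}u_1(n)-d_{n-1}u_2(n),
\]
and the first inequality follows. For $n\ge1$ we have $d_n\ge1$; put $\tau_n=c_n/d_n$. Then $\tau_1=0$, and for $n\ge2$
\[
\tau_n-\tau_{n-1}=-\frac{u_1(n)\dot u_1(n)}{d_nd_{n-1}},\qquad
u_2(n)=\tau_{n-1}u_1(n)-\frac{\dot u_1(n)}{d_{n-1}} .
\]
The first identity gives $|\tau_n|\le\norm{u_1}_n\norm{\dot u_1}_n$. Inserting this in the second proves the other inequality.
\end{proof}

For an integer $B\ge1$, set
\[
K_B=\set{E\in\R:\ \norm{u_1(E)}_{2^j}\le B2^j\text{ for all }j\ge1}.
\]
Since $\int\norm{u_1}_L^2\,d\mu=L$, Chebyshev's inequality gives $\mu(\R\setminus K_B)\le B^{-2}$. So it suffices to prove the singularity statements on each nonempty $K_B$. Fix one, and define
\[
X_k=\set{z\in\C:\ \norm{u_1(z)}_{2^j}\le2B2^j\text{ for }1\le j\le k}.
\]
These compact sets decrease and contain $K_B$ in their interiors. They lie in the disc $|z-V(1)|\le4B$, because $u_1(2,z)=z-V(1)$. For $E\in K_B$ let $r_k(E)=\dist(E,\C\setminus X_k)\in(0,4B]$. For $c>0$ and $k\ge2$ let
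\[
S_k(c)=\set{E\in K_B:\ r_k(E)\le e^{-2c2^k}r_{k-1}(E)}.
\]

\begin{mylemma}\label{lem:limsup}
$K_B\cap\set{L^*>0}\subset\bigcup_{q\ge1}\limsup_{k}S_k(2^{-q})$.
\end{mylemma}

\begin{proof}
If $E\in K_B$ is not in the union, then $\ln(1/r_k(E))=o(2^k)$. Cauchy's estimate gives $\norm{\dot u_1(E)}_{2^k}\le2B2^k/r_k(E)$. By Lemma \ref{lem:derivative}, $\norm{u_2(E)}_{2^k}\le e^{o(2^k)}$. The norms increase with $L$, so $L^*(E)=0$.
\end{proof}

To cover $S_k(c)$ we need some classical potential theory \cite[Chapter I]{ST}. For compactly supported measures write
\[
U^\nu(z)=\int\ln\frac1{|z-w|}\,d\nu(w),\qquad I(\nu,\tau)=\int U^\nu d\tau,\qquad I(\nu)=I(\nu,\nu).
\]
The form $I$ is positive semidefinite on differences of measures of finite energy and equal mass. Let $\nu_k$ minimize $I$ among probability measures on $X_k$, and put
\[
R_k=I(\nu_k),\qquad G_k=R_k-U^{\nu_k}.
\]
By Frostman's theorem $G_k\ge0$ everywhere, and $G_k=0$ on $X_k$ outside a set that is null for all measures of finite energy. Hence $I(\nu_{k-1},\nu_k)=R_{k-1}$, and
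\begin{equation}\label{eq:increment}
I(\nu_k-\nu_{k-1})=R_k-R_{k-1}.
\end{equation}

The function
\[
f_k(z)=\ln_+\frac{\norm{u_1(z)}_{2^k}}{2B2^k}
\]
is continuous and subharmonic. It vanishes on $X_k$ and equals $(2^k-1)\ln|z|+O(1)$ near infinity. By the maximum principle $f_k\le2^kG_k$ on $\C$. So the hypothesis of the next proposition, our key estimate, always holds with $\gamma_k=1$.

\begin{myprop}\label{prop:cover}
Let $k\ge2$ and $c2^k\ge4$. Suppose that $f_k\le\gamma_k2^kG_k$ on $X_1$, where $\gamma_k>0$. Then $S_k(c)$ can be covered by at most
\[
C\gamma_k^2\,2^k(R_k-R_{k-1})
\]
intervals of length $e^{-c2^k}$, with $C$ depending only on $B$ and $c$.
\end{myprop}

\begin{proof}
Write $L=2^k$ and $\ell=cL$. Let $m_{E,r}$ be normalized arc length on the circle $|z-E|=r$. Take $E\in S_k(c)$ and put $r=r_k(E)$. The closed disc $D_E$ with center $E$ and radius $e^\ell r\le e^{-\ell}r_{k-1}(E)$ lies in $X_{k-1}$.

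Since $r<r_{k-1}(E)$, some point $z_0$ with $|z_0-E|=r$ is a limit of points of $X_{k-1}\setminus X_k$. Thus $\norm{u_1(z_0)}_L\ge2BL$, and so $\norm{u_1(z_0)-u_1(E)}_L\ge BL$. Apply the maximum principle to the vector polynomial $(u_1(z)-u_1(E))/(z-E)$. It yields a point $z_1$ with
\[
|z_1-E|=\tfrac12e^\ell r,\qquad \norm{u_1(z_1)}_L\ge(\tfrac12e^\ell-1)BL .
\]
As $\ell\ge4$, we get $f_k(z_1)\ge\ell/2$. The function $f_k$ is nonnegative and subharmonic, and the Poisson kernel is at most $3$ at half the radius. Therefore $\int f_k\,dm_{E,e^\ell r}\ge\ell/6$.

Let $\tau_E=m_{E,e^\ell r}-m_{E,r}$. Both circles lie in $X_{k-1}$, and the inner one lies in $X_k$. Hence
\begin{equation}\label{eq:onedisc}
\int(G_k-G_{k-1})\,d\tau_E=\int G_k\,dm_{E,e^\ell r}\ge\frac{\ell}{6\gamma_kL}.
\end{equation}
The potential $U^{\tau_E}$ vanishes outside the interior of $D_E$ and equals $-\ell$ on the inner circle. So $I(\tau_E)=\ell$, and $I(\tau_E,\tau_{E'})=0$ when $D_E$ and $D_{E'}$ are disjoint.

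Suppose now that $D_{E_1},\dots,D_{E_N}$ are disjoint, and put $\tau=\sum_i\tau_{E_i}$. By \eqref{eq:onedisc}, the Cauchy--Schwarz inequality for $I$, and \eqref{eq:increment},
\[
\frac{N\ell}{6\gamma_kL}\le-I(\nu_k-\nu_{k-1},\tau)\le\sqrt{(R_k-R_{k-1})N\ell}.
\]
Thus $N\le36c^{-1}\gamma_k^2L(R_k-R_{k-1})$. By Vitali's lemma, $S_k(c)$ is covered by the fivefold dilates of a disjoint family of discs $D_E$. Each dilate meets $\R$ in an interval of length at most $40Be^{-\ell}$, which we cover by $40B$ intervals of length $e^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $D$ be the disc $|z-V(1)|\le4B+1$. By \eqref{eq:logavg} there is $\Gamma>0$ such that $f_k\le\Gamma2^k$ on $D$ for all $k$. Points of $\partial D$ are at distance at least $1$ from $X_k$, so $G_k\ge R_k$ there. If $R_k>\Gamma$, the maximum principle in $D\setminus X_k$ gives $f_k\le(\Gamma/R_k)2^kG_k$ on $D$. We may therefore take $\gamma_k=\Gamma/\max(\Gamma,R_k)$. Since $R_k$ is nondecreasing,
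\[
\sum_{k\ge2}\gamma_k^2(R_k-R_{k-1})\le\int_{R_1}^\infty\frac{\Gamma^2\,dx}{\max(\Gamma,x)^2}<\infty .
\]
As $g(e^{-c2^k})=1/(c2^k)$, the sum of $g(|I|)$ over all the intervals $I$ supplied by Proposition \ref{prop:cover}, for all large $k$, is finite. Hence $\mu^g(\limsup_kS_k(c))=0$ for each $c>0$. By Lemma \ref{lem:limsup}, $\mu^g(K_B\cap\set{L^*>0})=0$.
\end{proof}

For general $V$ we use $\gamma_k=1$ and control the growth of $R_k$ instead. Put
\[
\beta_k=2^k\rho(e^{-2^k}).
\]

\begin{mylemma}\label{lem:robin}
Suppose that $\beta_k\to0$, and that $K_B$ carries a nonzero measure $\sigma$ with $\sigma(I)\le C_0\rho(|I|)$ for all intervals $I$. Then $R_k\le C\sum_{j=1}^k\beta_j$, with $C$ independent of $k$.
\end{mylemma}

\begin{proof}
We may assume that $k$ is large. Put $\delta=e^{-2^k}$. Each boundary point of $X_k\cap\R$ in $\R$ solves $\norm{u_1(x)}^2_{2^j}=(2B2^j)^2$ for some $j\le k$. Counting degrees, $X_k\cap\R$ has at most $2^{k+2}$ components. Those shorter than $\delta$ have total $\sigma$-mass at most $4C_0\beta_k\le\sigma(\R)/2$.

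Cut the other components into pieces of length between $\delta$ and $2\delta$, and spread the $\sigma$-mass of each piece uniformly over it. This gives a measure $\tilde\sigma$ on $X_k$ of mass at least $\sigma(\R)/2$. For real $x$, the mass $\tilde\sigma([x-t,x+t])$ is at most $6C_0\rho(t)$ if $t\ge\delta$, and at most $4C_0t\rho(\delta)/\delta$ if $t\le\delta$. Consequently
\[
U^{\tilde\sigma}(x)\le\int_0^1\tilde\sigma([x-t,x+t])\frac{dt}t
\le4C_0\rho(\delta)+6C_0\int_\delta^1\rho(t)\frac{dt}t\le C\sum_{j=1}^k\beta_j .
\]
The last step holds because $[e^{-2^{j+1}},e^{-2^j}]$ contributes at most $\beta_j$ to the integral of $\rho(t)/t$. Finally, $R_k\le I(\tilde\sigma)/\tilde\sigma(\R)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
With $s=\ln(1/t)$, condition \eqref{eq:test} reads
\[
\int^\infty(s\rho(e^{-s}))^2\,\frac{ds}s<\infty .
\]
By monotonicity, $\beta_k$ is eventually nonincreasing and $\sum\beta_k^2<\infty$.

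Suppose that $\mu^+$ is not $\rho$-singular. Then \eqref{eq:RT} is finite on a set of positive $\mu^+$-measure. So for some $B$ there is a Borel set $A\subset K_B\cap\set{L^*>0}$ such that $\sigma=\mu(A\cap\cdot)$ satisfies the hypothesis of Lemma \ref{lem:robin}.

Fix $q\ge1$ and a sufficiently large $k_0$. Proposition \ref{prop:cover} with $\gamma_k=1$ gives, for $k\ge k_0$,
\[
\sigma(S_k(2^{-q}))\le C2^k\rho(e^{-2^{k-q}})(R_k-R_{k-1})=C2^q\beta_{k-q}(R_k-R_{k-1}).
\]
By Lemma \ref{lem:robin}, $\sum_{k=k_0}^m(R_k-R_{k-1})\le C'\sum_{k=k_0}^m\beta_k$ for all $m\ge k_0$. Since $\beta_{k-q}$ is nonincreasing, summation by parts yields
\[
\sum_{k\ge k_0}\beta_{k-q}(R_k-R_{k-1})\le C'\sum_{k\ge k_0}\beta_{k-q}\beta_k<\infty .
\]
By the Borel--Cantelli lemma, $\sigma(\limsup_kS_k(2^{-q}))=0$ for every $q$. Lemma \ref{lem:limsup} now forces $\sigma=0$, a contradiction.
\end{proof}

\section{Operators with a prescribed spectral measure}\label{sec:inverse}

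Every compactly supported probability measure is the spectral measure of a Jacobi matrix \cite{Teschl}, but we need all off-diagonal entries to equal $1$. We imitate a weak bond by a high barrier. The resulting bond depends on the energy, and we handle this dependence with the Brouwer degree. For an earlier use of degree theory in inverse eigenvalue problems, see Friedland \cite{Fri}.

\begin{mythm}\label{thm:inverse}
Let $\sigma$ be a probability measure on $[-\frac1{40},\frac1{40}]$ with infinite support. There is a potential with $|V(2j-1)|\le1$ and $V(2j)\le-10$ for all $j$ such that $\mu([-4,4]\cap\cdot)=c\sigma$ for some $c\ge7/8$.
\end{mythm}

\begin{proof}
{\bf Step 1: a family of functionals.} Let $\omega=(t,b,a)$ range over the compact product space $[0,1]\times[-1,1]^{\Z^+}\times[0,\frac1{10}]^{\Z^+}$. Put $(Tv)(j)=v(j)+v(j+1)$ and
\[
J(z)=\diag(b_j)+T^*\diag\Big(\frac{a_j}{1+a_jz}\Big)T .
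\]
This matrix is tridiagonal. For $|z|\le5$ we have $|a_j/(1+a_jz)|\le1/5$, so $\norm{J(z)}\le9/5$ and $\norm{J'(z)}\le1$. For polynomials $f$ define
\[
\mathcal L_\omega(f)=-\frac1{2\pi i}\oint_{|z|=4}f(z)\langle\delta_1,(J(tz)-z)^{-1}\delta_1\rangle\,dz .
\]
The Neumann series of the inverse converges uniformly, and each of its terms contributes a function of finitely many coordinates of $\omega$. Hence $\mathcal L_\omega(f)$ is continuous in $\omega$.

Suppose that $a_1,\dots,a_{m-1}>0=a_m$. Then only the upper $m\times m$ block $J_m$ of $J$ matters. For real $x$ it has simple eigenvalues $e_1(x)<\dots<e_m(x)$. They satisfy $-1\le e_i'\le0$, and the unit eigenvectors $v_i(x)$ have nonzero first entries. So the equation $e_i(tx)=x$ has exactly one root $x_i$ in $[-5,5]$, and $-2<x_1<\dots<x_m<2$. For nonreal $z$ the matrix $J_m(tz)-z$ has definite imaginary part, so it is invertible. Taking residues,
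\begin{equation}\label{eq:atoms}
\mathcal L_\omega(f)=\sum_{i=1}^mw_if(x_i),\qquad
w_i=\frac{|\langle\delta_1,v_i(tx_i)\rangle|^2}{1-te_i'(tx_i)}>0 .
\end{equation}
The $x_i$ and $w_i$ depend smoothly on the parameters.

We will use the following consequence twice.
\begin{itemize}
\item[$(*)$] Let $\omega_n\to\omega$ and $\mathcal L_{\omega_n}=c_n\sigma_n$, where the $\sigma_n$ are probability measures on $[-1,1]$ converging weakly to $\sigma_\infty$. Then $\mathcal L_\omega=c\sigma_\infty$ for some $c$, and $\omega$ has $a_j>0$ for all $j<\#\supp\sigma_\infty$.
\end{itemize}
Indeed, $c_n=\mathcal L_{\omega_n}(1)$ converges, which gives the first claim. If $j$ is the first index with $a_j=0$, then \eqref{eq:atoms} shows that $\supp\sigma_\infty$ has exactly $j$ points.

{\bf Step 2: finitely many atoms.} Let $\sigma_m$ be a probability measure on $[-\frac1{40},\frac1{40}]$ whose support has exactly $m$ points. Regard $\Omega=(-1,1)^m\times(0,\frac1{10})^{m-1}$ as a set of pairs $(b,a)$ whose remaining coordinates are $0$. Define $\Psi_t:\Omega\to\R^{2m-1}$ by
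\[
\Psi_t(b,a)=\Big(x_1,\dots,x_m,\frac{w_1}{\sum_iw_i},\dots,\frac{w_{m-1}}{\sum_iw_i}\Big).
\]
Let $y\in\R^{2m-1}$ list the atoms and weights of $\sigma_m$ in the same way. We claim that $y\in\Psi_1(\Omega)$.

If $\Psi_t(b,a)=y$, then $|e_i(0)|\le|e_i(tx_i)|+|x_i|\le\frac1{20}$, so $\norm{J_m(0)}\le\frac1{20}$. The Jacobi matrix $J_m(0)$ has off-diagonal entries $a_j$ and diagonal entries $b_j+a_{j-1}+a_j$, where $a_0=0$. Hence $a_j\le\frac1{20}$ and $|b_j|\le\frac3{20}$. By $(*)$, the numbers $a_1,\dots,a_{m-1}$ are also bounded away from $0$, uniformly in $t$. All solutions therefore lie in one compact subset of $\Omega$. So the degree of $\Psi_t$ at $y$ is defined and independent of $t$.

The map $\Psi_0$ sends $J_m(0)$ to its spectral measure. It is a diffeomorphism onto its image, with inverse given by the Gram--Schmidt process. The image contains $y$, because the Jacobi matrix of $\sigma_m$ has norm at most $\frac1{40}$. Thus the degree is $\pm1$, and the claim follows.

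{\bf Step 3: the limit.} Choose measures $\sigma_m$ as in Step 2 converging weakly to $\sigma$. Pass to a convergent subsequence of the corresponding parameters. By $(*)$ we obtain $\omega=(1,b,a)$ with $\mathcal L_\omega=c\sigma$ and all $a_j>0$. Set
\[
V(2j-1)=b_j,\qquad V(2j)=-1/a_j .
\]
The spectrum of $H$ lies in $(-\infty,-8]\cup[-3,3]$. For $|z|=4$, the Schur complement of the block of even sites in $H-z$ is exactly $J(z)-z$. So the inverses of these two operators have the same $(1,1)$ entry, and $\mathcal L_\omega(f)=\int_{[-4,4]}f\,d\mu$. Finally, $\int x^2d\mu=b_1^2+1\le2$ gives $c\ge7/8$.
\end{proof}

For these operators, growth of solutions can be detected on $\supp\sigma$ alone.

\begin{mylemma}\label{lem:markov}
Let $\sigma$ and $V$ be as in Theorem \ref{thm:inverse}, and let $E\in\supp\sigma$. If $P$ is a complex polynomial of degree at most $d$ with $P(E)=0$ and $|P|\le1$ on $\supp\sigma$, then
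\[
|P'(E)|\le2^{d+1}\norm{\dot u_1(E)}_{2d+1}.
\]
\end{mylemma}

\begin{proof}
Let $N=2d+1$, and let $H_N$ be the restriction of $H$ to $\set{1,\dots,N}$. By the min-max principle, $H_N$ has $d$ eigenvalues $y_1,\dots,y_d\le-8$, and its other eigenvalues lie in $[-3,3]$. Put $Q(z)=\prod_i(z-y_i)/(E-y_i)$. Then $Q(E)=1$, and $|Q|\le2^d$ on $\supp\sigma$.

Since $\deg PQ<N$, the vector $\phi=(PQ)(H)\delta_1$ equals $(PQ)(H_N)\delta_1$. It lies in the spectral subspace of $H_N$ for $[-3,3]$, so
\[
\int x^2|PQ|^2d\mu=\norm{H\phi}^2=\norm{H_N\phi}^2+|\phi(N)|^2\le10\norm\phi^2 .
\]
Thus the region $|x|>4$ contributes at most $\frac58\norm\phi^2$ to $\norm\phi^2=\int|PQ|^2d\mu$. The rest contributes at most $4^d$, so $\norm\phi\le2^{d+1}$. Now differentiate the identity $PQ=\sum_{n=1}^N\phi(n)u_1(n,\cdot)$ at $E$, and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:cantor}

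By the previous section, what remains is a problem about polynomials.

\begin{myprop}\label{prop:cantor}
Let $\rho$ be as in Theorem \ref{thm:main}(ii). There is a nonzero measure $\sigma$, with support $K\subset[0,1]$, such that:
\begin{enumerate}
\item $\sigma(I)\le C\rho(|I|)$ for all intervals $I$;
\item for $\sigma$-a.e.\ $E$ there are arbitrarily large $d$, and polynomials $P$ of degree at most $d$, with $P(E)=0$, $|P|\le1$ on $K$, and $|P'(E)|\ge4^d$.
\end{enumerate}
\end{myprop}

The measure is built in stages. In each stage a small marked fraction of the mass is subdivided as quickly as possible and is then left undivided for a long time. The polynomials will have large derivatives at the marked points.

\subsection{Cells and scales}
The cell of level $0$ is $[0,1]$. Cells of level $s$ are closed intervals of length $2^{-s-1}(s+2)/(s+1)$. Each contains two cells of level $s+1$, its children, one at each end. The gap between the children has length $2^{-s-1}/((s+1)(s+2))$. For $x,y$ in the resulting Cantor set, let $I_s(x)$ be the cell of level $s$ containing $x$, and let $d(x,y)$ be the last level at which $x$ and $y$ share a cell. Since $(d+1)(d+2)=2\prod_{s=1}^d(1+2/s)$,
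\begin{equation}\label{eq:distance}
d(x,y)\le\log_2\frac1{|x-y|}\le2+\sum_{s=1}^{d(x,y)}\Big(1+\frac3s\Big).
\end{equation}

If $s\rho(2^{-s})$ is eventually nonincreasing, let $h(s)$ be a small constant multiple of $\rho(2^{-s})$. Otherwise it is eventually nondecreasing, and we let $h(s)=1/s$. In both cases there is $s_0\ge1$ such that, for integers $s\ge s_0$,
\begin{equation}\label{eq:h}
\tfrac12h(s)\le h(s+1)\le h(s),\qquad h(s)\le1/s,\qquad h(s)\le C\rho(2^{-s}).
\end{equation}
Moreover $sh(s)$ is nonincreasing and $\sum sh(s)^2=\infty$. In particular $\sum h(s)=\infty$.

Fix $\Lambda=66$. Define $s_0<n_0<t_0<s_1<n_1<\cdots$ by taking $n_m$ and $s_{m+1}$ to be the least integers for which
\[
\sum_{s_m<s\le n_m}h(s)\ge4\Lambda,\qquad t_m=\Lambda n_m,\qquad\sum_{t_m<s\le s_{m+1}}h(s)\ge20\Lambda .
\]
These two sums exceed their lower bounds by at most $1$, and $\sum_{n_m<s\le t_m}h(s)\le\ln\Lambda$. Also
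\begin{equation}\label{eq:nm}
n_mh(s_m)\ge4\Lambda,\qquad\text{and so}\qquad h(t_m)\le1/n_m\le h(s_m)/2 .
\end{equation}
Put $p_m=\frac12n_mh(t_m)\le\frac12$. Because $sh(s)$ is nonincreasing,
\[
\sum_{t_m<s\le t_{m+1}}sh(s)^2\le t_mh(t_m)\sum_{t_m<s\le t_{m+1}}h(s)\le2\Lambda p_m\cdot25\Lambda .
\]
Therefore
\begin{equation}\label{eq:pm}
\sum_mp_m=\infty .
\end{equation}

\subsection{The measure}
We distribute mass level by level, and write
\[
w_s(x)=\sigma(I_s(x)),\qquad W_s(x)=\sum_{j=1}^sw_j(x).
\]
Start with total mass $h(s_0)$, placed on a single cell of level $s_0$.

Stage $m$ covers the levels $s_m<s\le s_{m+1}$. First, each cell of level $s_m$ gives the fraction $p_m$ of its mass to its right child and the rest to its left child. These right children, and all cells and points inside them, are called \emph{$m$-marked}. For $s_m+1<s\le s_{m+1}$, assign to each cell of level $s-1$ the threshold
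\[
\vartheta_s=\begin{cases}
h(t_m)&\text{if $s\le t_m$ and the cell is $m$-marked},\\
h(s_{m+1})&\text{if $s>t_m$ and $W_{s-1}\ge10\Lambda(m+1)$ on the cell},\\
h(s)&\text{otherwise}.
\end{cases}
\]
If the mass of the cell exceeds $\vartheta_s$, it is shared equally between the children. Otherwise all of it goes to the left child. Thus
\begin{equation}\label{eq:rule}
\min(w_{s-1},\vartheta_s/2)\le w_s\le\max(w_{s-1}/2,\vartheta_s).
\end{equation}
This defines $\sigma$. Let $K$ be its support.

\begin{mylemma}\label{lem:tree}
The following hold for every $x\in K$ and $m\ge0$.
\begin{enumerate}
\item[(a)] $h(s_m)/2\le w_{s_m}\le h(s_m)$ and $0\le W_{s_m}-10\Lambda m\le3$.
\item[(b)] $w_s\le2h(s)$ for $s_m\le s\le s_{m+1}$.
\item[(c)] If $x$ is not $m$-marked, then $w_s\ge h(s)/4$ for $s_m<s\le t_m$.
\item[(d)] If $x$ is $m$-marked, then $w_{t_m}\ge h(t_m)/2$ and $\sum_{s_m<s\le t_m}w_s\le2$.
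\end{enumerate}
\end{mylemma}

\begin{proof}
Part (a) holds for $m=0$. We assume it for $m$, and prove (b)--(d) for $m$ and (a) for $m+1$.

Since $\vartheta_s\le h(s)$, \eqref{eq:h} and \eqref{eq:rule} show that each of the bounds $w_s\le2h(s)$ and $w_s\le h(s)$, once valid at a level of the stage, persists to its end. The first is valid at $s_m+1$, which proves (b). The second is valid by level $n_m$. Otherwise the mass would be halved at each level in $(s_m+1,n_m]$, and summing over $s_m<s\le n_m$ would give $4\Lambda\le\sum h(s)\le\sum w_s\le2$.

If $x$ is not $m$-marked, then $w_s\ge\min(h(s_m)/4,h(s)/2)$ for $s_m<s\le t_m$. This gives (c), and by \eqref{eq:nm} it also gives $w_{t_m}\ge h(t_m)/2$. If $x$ is $m$-marked, then $w_{s_m+1}\ge p_mh(s_m)/2\ge h(t_m)$ by \eqref{eq:nm}, so again $w_{t_m}\ge h(t_m)/2$. In this case we also have $w_s\le\max(2^{s_m-s},h(t_m))$ for $s_m<s\le t_m$, and (d) follows.

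By (b), $W_{t_m}\le10\Lambda m+3+2(4\Lambda+1+\ln\Lambda)<10\Lambda(m+1)$. After level $t_m$ we have $w_s\ge h(s)/2$ as long as $W_{s-1}<10\Lambda(m+1)$. By the choice of $s_{m+1}$, there is thus a first level $s'\in(t_m,s_{m+1}]$ with $W_{s'}\ge10\Lambda(m+1)$. The excess there is at most $1$. For $s'<s\le s_{m+1}$ we have $w_s\le\max(2^{s'-s},h(s_{m+1}))$, so these levels add at most $2$. Finally, every threshold of the stage is at least $h(s_{m+1})$, so $w_{s_{m+1}}\ge h(s_{m+1})/2$.
\end{proof}

\subsection{The polynomials}

\begin{proof}[Proof of Proposition \ref{prop:cantor}]
An interval of length at most $2^{-s}$ meets at most three cells of level $s$. So (1) follows from Lemma \ref{lem:tree}(b) and \eqref{eq:h}. In particular $\sigma$ has no atoms.

Under $\sigma/\sigma(\R)$, the events of being $m$-marked are independent and have probabilities $p_m$. By \eqref{eq:pm}, almost every point is marked at infinitely many stages. It therefore suffices to take an $m$-marked point $E\in K$, put $n=n_m$, and find a polynomial as in (2) with $d=2n$.

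Let $Z$ consist of one point of $K$ from each $m$-marked cell of level $t_m$ and positive mass, chosen so that $E\in Z$. For a cell $J$ of level $s_m$ and positive mass, Lemma \ref{lem:tree}(d) gives
\[
N_J:=\#(Z\cap J)\le\frac{2p_m\sigma(J)}{h(t_m)}=n\sigma(J).
\]
Hence the measure
\[
\nu=\sum_J\Big(2n-\frac{N_J}{\sigma(J)}\Big)\sigma(J\cap\cdot)
\]
satisfies $n\sigma\le\nu\le2n\sigma$. Let $Y\subset K$ consist of the points $\min\set{x:\nu([0,x])\ge j}$ for integers $1\le j\le\nu(\R)$. Then $|\#(Y\cap I)-\nu(I)|\le1$ for every cell $I$. Define
\[
P(z)=\prod_{\zeta\in Z}(z-\zeta)\prod_{y\in Y}(z-y-i2^{-n}).
\]
We have $P(E)=0$ and $\deg P\le\#Z+\nu(\R)=2n\sigma(\R)\le2n$.

For $x\in K$ put
\[
\mathcal N_s(x)=\#(Z\cap I_s(x))+\mathbf 1_{s\le n}\,\#(Y\cap I_s(x)).
\]
The modulus $|x-y-i2^{-n}|$ lies between $\max(|x-y|,2^{-n})$ and twice that number. Applying \eqref{eq:distance} to each factor, we obtain
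\begin{align}
\log_2\frac1{|P(x)|}&\ge\sum_{s\ge1}\mathcal N_s(x)-2n,\label{eq:Pupper}\\
\log_2\frac1{|P'(E)|}&\le\sum_{s\ge1}\Big(1+\frac3s\Big)(\mathcal N_s(E)-1)+4n .\label{eq:Plower}
\end{align}
The definition of $\nu$ ensures that
\begin{equation}\label{eq:balance}
|\mathcal N_s(x)-2nw_s(x)|\le1\qquad(s\le s_m).
\end{equation}

Consider first the sum in \eqref{eq:Pupper}. By \eqref{eq:balance} and Lemma \ref{lem:tree}(a), the levels $s\le s_m$ contribute at least $20\Lambda mn-n$. If $x$ is $m$-marked, the other levels contribute at least $t_m-s_m\ge(\Lambda-1)n$. If it is not, then by Lemma \ref{lem:tree}(c) they contribute at least $\sum_{s_m<s\le n}(nh(s)/4-1)\ge(\Lambda-1)n$. Therefore
\begin{equation}\label{eq:onK}
\log_2\frac1{|P(x)|}\ge20\Lambda mn+(\Lambda-4)n\qquad(x\in K).
\end{equation}

Now consider the sum in \eqref{eq:Plower}. We have $w_s\le2/s$ for all $s\ge1$. So by \eqref{eq:balance}, the levels $s\le s_m$ contribute at most
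\[
2nW_{s_m}(E)+12n\sum_{s\ge1}s^{-2}\le20\Lambda mn+26n .
\]
Let $J=I_{s_m}(E)$. Up to level $t_m$, the marked mass in $J$ is halved at consecutive levels and then no more. So for $s=s_m+1,s_m+2,\dots$ the numbers $\#(Z\cap I_s(E))$ are $N_J,N_J/2,\dots,1,1,\dots$. With Lemma \ref{lem:tree}(d), this gives
\[
\sum_{s>s_m}(\mathcal N_s(E)-1)\le2N_J+\sum_{s_m<s\le n}(2nw_s(E)+1)\le7n .
\]
As $1+3/s\le4$, we conclude that $\log_2(1/|P'(E)|)\le20\Lambda mn+58n$. Comparing with \eqref{eq:onK},
\[
|P'(E)|\ge2^{(\Lambda-62)n}\max_K|P|=4^{2n}\max_K|P| .
\]
Dividing $P$ by $\max_K|P|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Restrict the measure of Proposition \ref{prop:cantor} to a compact set of positive measure at every point of which (2) holds. Normalize it, and push it forward by $x\mapsto x/40$. The new measure $\sigma$ satisfies (1). Using the polynomials $P(40z)$, it satisfies (2) at every point of its support. Let $V$ be given by Theorem \ref{thm:inverse}. Only the positivity of $L^*$ remains to be checked.

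If $E\in\supp\sigma$, then Lemma \ref{lem:markov} gives $\norm{\dot u_1(E)}_{2d+1}\ge2^{d-1}$ for infinitely many $d$. By Lemma \ref{lem:derivative}, $L^*(E)>0$. Any other $E\in[-4,4]$ lies outside the spectrum of $H$. Then $(H-E)^{-1}\delta_1$ decays exponentially, by the Combes--Thomas estimate \cite{CT}. With the value $-1$ at $n=0$, it is a nonzero solution of the difference equation. Since $\norm{\Phi_n}=\norm{\Phi_n^{-1}}$, we again get $L^*(E)>0$.
\end{proof}

\begin{Remark}\label{rem:monotone}
The construction needs only \eqref{eq:h}, $\sum h(s)=\infty$ and \eqref{eq:pm}. This shows that Theorem \ref{thm:main}(i) fails if $\rho/g$ is allowed to oscillate. Let $\eta_m=1/(4\Lambda(m+1))$, $t_{-1}=s_0=1$ and $h(1)=\eta_0^2$, and define $h$ along with the scales. For $t_{m-1}<s\le t_m$, put $h(s)=\max(h(s-1)/2,\eta_m^2/s)$ as long as $\sum_{s_m<j<s}h(j)<4\Lambda-\eta_m$, and put $h(s)=h(s-1)$ afterwards.

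On $(t_{m-1},t_m]$ the function $h$ is first halved repeatedly, then equals $\eta_m^2/s$, and is finally constant, with $\eta_m\le n_mh(t_m)\le2\eta_m$. So \eqref{eq:h} and \eqref{eq:pm} hold. On the other hand, each of the three ranges contributes $O(\eta_m^2)$ to $\sum sh(s)^2$. The piecewise linear gauge with $\rho(2^{-s})=h(s)$ therefore satisfies both \eqref{eq:test} and the conclusion of Theorem \ref{thm:main}(ii).
\end{Remark}

\section{The almost Mathieu operator}\label{sec:amo}

We prove Theorem \ref{thm:amo} by rapid periodic approximation. This method was used for quantum dynamics by Last \cite{Last}, and for logarithmic bounds on the spectrum and the density of states by Avila, Last, Shamis and Zhou \cite{ALSZ}.

Fix $\lambda>1$. In this section $H_{\alpha,x}$ is the operator on $l^2(\Z)$ with potential $2\lambda\cos2\pi(x+n\alpha)$. Its transfer matrices are $\Phi_n^{\alpha,x}$, and $\mu_{\alpha,x}$ is the spectral measure of $\delta_1$. For integers $p$ and $q\ge2$, not necessarily coprime, let
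\[
Y_{p,q}(x)=\set{E\in\R:\ |\tr\Phi_q^{p/q,x}(E)|<2\cos(q^{-2})}.
\]
This is a subset of the spectrum of $H_{p/q,x}$.

\begin{mylemma}\label{lem:mass}
If $\alpha$ is close enough to $p/q$, then $\mu_{\alpha,x}(Y_{p,q}(x))>1-1/q$ for all $x$.
\end{mylemma}

\begin{proof}
We use Floquet theory \cite[Chapter 7]{Teschl}. Each of the $q$ bands of $H_{p/q,x}$ is parametrized by $\tr\Phi_q=2\cos\varphi$, $0\le\varphi\le\pi$, and on it the spectral measures of $\delta_1,\dots,\delta_q$ add up to $d\varphi/\pi$. So the complement of $Y_{p,q}(x)$ has $\mu_{p/q,x}$-measure at most $2/(\pi q)$. The set $\set{(x,E):E\in Y_{p,q}(x)}$ is open, and $\mu_{\alpha,x}$ is weakly continuous in $(\alpha,x)$. Hence $\mu_{\alpha,x}(Y_{p,q}(x))$ is lower semicontinuous in $(\alpha,x)$. Compactness of $\R/\Z$ finishes the proof.
\end{proof}

The point of the next estimate is that it is linear in $|\alpha-p/q|$. Its first half is the Tur\'an determinant argument, familiar for coefficients of bounded variation \cite{MN}.

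\begin{mylemma}\label{lem:local}
There is $C_\lambda\ge1$, depending only on $\lambda$, such that for all $x$, $\alpha\ne p/q$, $E\in Y_{p,q}(x)$ and $\epsilon>0$,
\[
\mu_{\alpha,x}((E-\epsilon,E+\epsilon))\le e^{C_\lambda q}\big(\epsilon+|\alpha-p/q|\big).
\]
\end{mylemma}

\begin{proof}
Write $\delta=|\alpha-p/q|$ and $\Phi_n=\Phi_n^{\alpha,x}(E)$. Let $M_{-1}=\Phi_q^{p/q,x}(E)$, and let $M_j=\Phi_{(j+1)q}\Phi_{jq}^{-1}$ for $j\ge0$. The quadratic form $Q_j(v)=\det(v,M_jv)$ on $\R^2$ is invariant under $M_j$ and has determinant $1-(\tr M_j)^2/4$. For $j=-1$ this exceeds $\sin^2(q^{-2})$. Corresponding values of the potential in $M_{j-1}$ and $M_j$ differ by at most $4\pi\lambda q\delta$. So there is $D=e^{Cq}$, with $C$ depending only on $\lambda$, which bounds the norm of any product of at most $q$ one-step matrices and satisfies
\[
D^{-1}|v|^2\le|Q_{-1}(v)|\le D|v|^2,\qquad\norm{M_j-M_{j-1}}\le D\delta .
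\]
Let $L_0=1/(2D^2\delta)$. For $j+1\le L_0$ it follows that $|v|^2/(2D)\le|Q_j(v)|\le2D|v|^2$. If also $j\ge1$ and $v_j=\Phi_{jq}v_0$, then
\[
|Q_j(v_j)|\le(1+1/L_0)|Q_{j-1}(v_j)|=(1+1/L_0)|Q_{j-1}(v_{j-1})| .
\]
Hence $|v_j|^2\le4eD^2|v_0|^2$. We conclude that $\norm{\Phi_n^{-1}}=\norm{\Phi_n}\le T:=4D^2$ for $0\le n\le L_0-1$.

Let $I=(E-\epsilon,E+\epsilon)$, $\psi=\chi_I(H_{\alpha,x})\delta_1$ and $f=(H_{\alpha,x}-E)\psi$. Then $\psi(1)=\norm\psi^2=\mu_{\alpha,x}(I)$ and $\norm f\le\epsilon\norm\psi$. The vectors $\vec\psi(n)=(\psi(n+1),\psi(n))^{\mathsf T}$ satisfy
\[
\vec\psi(0)=\Phi_n^{-1}\vec\psi(n)-\sum_{j=1}^nf(j)\Phi_j^{-1}\binom10 .
\]
Let $L=\lfloor\min(L_0,1/\epsilon)\rfloor$. If $L\ge1$, choose $0\le n<L$ with $|\vec\psi(n)|^2\le2\norm\psi^2/L$. Then
\[
\norm\psi^2\le T\big(\sqrt{2/L}+\epsilon\sqrt L\big)\norm\psi ,
\]
so $\mu_{\alpha,x}(I)\le6T^2/L\le12T^2(\epsilon+1/L_0)$. The final bound is trivially true if $L=0$. The lemma follows.
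\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amo}]
We choose integers $q_k$ recursively, starting from $q_1=2$. Write $p_k/q_k=\sum_{j\le k}1/q_j$ and $\epsilon_k=e^{-2C_\lambda q_k}$. Let $q_{k+1}\ge q_k^2$ be a multiple of $q_k$ such that Lemma \ref{lem:mass} applies whenever $|\alpha-p_k/q_k|\le2/q_{k+1}$, and such that
\begin{equation}\label{eq:qk}
q_{k+1}\rho(\epsilon_{k+1})\ge2e^{C_\lambda q_k}.
\end{equation}
This is possible because $s\rho(e^{-2C_\lambda s})$ is unbounded as $s\to\infty$, and rounding a large $s$ down to a multiple of $q_k$ loses at most a factor $2$. The number $\alpha=\sum_j1/q_j$ satisfies $0<\alpha-p_k/q_k\le2/q_{k+1}$, so it is irrational.

Fix $x$. By Lemma \ref{lem:mass} and the Borel--Cantelli lemma, $\mu_{\alpha,x}$-a.e.\ $E$ lies in $Y_{p_k,q_k}(x)$ for all large $k$. For $\epsilon_{k+1}\le\epsilon\le\epsilon_k$ and $k\ge2$, \eqref{eq:qk} gives
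\[
\frac{\rho(\epsilon)}\epsilon\ge\frac{\rho(\epsilon_k)}{\epsilon_k}\ge\frac{e^{2C_\lambda q_k}}{q_k}\ge e^{C_\lambda q_k},\qquad
\rho(\epsilon)\ge\rho(\epsilon_{k+1})\ge\frac{2e^{C_\lambda q_k}}{q_{k+1}} .
\]
By Lemma \ref{lem:local}, the upper limit \eqref{eq:RT} for $\mu_{\alpha,x}$ is at most $2$ almost everywhere. So $\mu_{\alpha,x}$ is $\rho$-continuous. Shifting $x$ gives the same for the spectral measure of every $\delta_j$, and hence of every vector. For $x=0$ the potential is even, and $H_{\alpha,0}$ acts on odd sequences as the half-line Dirichlet operator. So $\mu$ is $\rho$-continuous too.

The positivity of $L^*$ at every energy goes back to \cite{JL2}. We include a short proof based on Herman's observation \cite{Herman}. The upper left entry of $\Phi_n^{\alpha,x}(E)$ is a trigonometric polynomial in $x$ of degree $n$, whose top coefficient has modulus $\lambda^n$. By Bernstein's inequality, its modulus is at least $\lambda^n/2$ on an arc of length $1/(2\pi n)$. Let $q$ be a large continued fraction denominator of $\alpha$, and let $n=\lfloor q/20\rfloor$. The arc is then longer than $3/q$, so it contains a point $j\alpha$ with $0\le j<q$. Since
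\[
\Phi_n^{\alpha,j\alpha}=\Phi_{j+n}^{\alpha,0}(\Phi_j^{\alpha,0})^{-1},
\]
we get $\max_{i\le2q}\norm{\Phi_i^{\alpha,0}(E)}^2\ge\lambda^n/2$. Thus $L^*(E)\ge\frac1{80}\ln\lambda>0$.
\end{proof}

\end{document}
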